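\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of the improbability of singularities whose unbounded subsystems have four particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
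\maketitle

\begin{abstract}
A solution of the $n$-body problem can end in finite time, either in a collision or because particles escape to infinity. The first of Simon's problems from 1984 asks whether this happens only for a null set of initial conditions. Quaschner recently proved that the singular orbits form a null set if their final cluster decomposition consists of
\begin{itemize}
\item any number of colliding subsystems, of any size, and
\item any number of unbounded subsystems of four particles, with pairwise non-parallel asymptotic directions.
\end{itemize}
We give a short, self-contained proof of this theorem for all dimensions $d\ge2$ and all exponents $\alpha\in(0,2)$. It constructs integrable functions on phase space whose integrals along these orbits diverge. It needs no Poincaré surfaces and no blow-up of collisions.
\end{abstract}

\section{Introduction}

The question whether attracting point masses can reach infinity in finite time goes back to Painlevé's Stockholm lectures of 1895. To discuss how rare such behavior is, we begin with the setting. Let $d\ge 2$, $\alpha\in(0,2)$ and $m_1,\dots,m_n>0$. The Hamiltonian
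\begin{equation}\label{eq:H}
H(q,p)=\sum_{i=1}^n\frac{|p_i|^2}{2m_i}-\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{\alpha}}
\end{equation}
is defined on $P=(\R^{nd}\setminus\Delta)\times\R^{nd}$, where $\Delta$ is the set of configurations in which two positions coincide. We write $\Phi_t$ for its flow and $[0,T^+(\xi))$ for the maximal forward interval of existence of $\xi\in P$. We use the velocities $\dot q_i=p_i/m_i$ as coordinates.

\begin{definition}[Singularities and improbability]
The set of \textbf{singularities} is $\Sing=\{\xi\in P\mid T^+(\xi)<\infty\}$. A subset of $P$ is \textbf{improbable} if it lies in a Lebesgue null set.
\end{definition}

For $\alpha=1$, singularities that are not collisions were constructed by Xia \cite{Xia} with five bodies and by Xue \cite{Xue} with four. Collisions are improbable for every $n$, by work of Saari \cite{Saari71} and of Fleischer and Knauf \cite{FKcoll}. For $n=4$ all singularities are improbable; see Saari \cite{Saari77}, Fleischer \cite{Fleischer} and Knauf \cite{Knauf}. For larger $n$, Quaschner splits a singular orbit into subsystems that keep a positive distance from each other. He first treated a single unbounded subsystem of four particles \cite{Q25}, and then proved the following result \cite[Theorem~1]{Q26}. The final cluster decomposition is recalled in Definition~\ref{def:final}, and the asymptotic direction $\AD_U$ in Remark~\ref{rem:AD}.

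\begin{theorem}[Improbability for unbounded subsystems of four particles]\label{thm:main}
Let $\C=\{U_1,\dots,U_k,B_1,\dots,B_l\}$, with $k,l\ge0$, be a partition of $\{1,\dots,n\}$ such that $|U_i|=4$ for all $i$. For the system \eqref{eq:H}, the set of all $\xi\in\Sing$ with the following properties is improbable.
\begin{enumerate}[(a)]
\item The final cluster decomposition of $\xi$ is $\C$.
\item The internal moment of inertia of each $U_i$ is unbounded, and that of each $B_j$ is bounded.
\item $\AD_{U_i}\ne\pm\AD_{U_j}$ for $i\neq j$.
\end{enumerate}
\end{theorem}

The proof in \cite{Q26}, the only one we know of, rests on three other works. These are the Poincaré surface method \cite{FKwand}, the analysis of perturbed four-body singularities in \cite{Q25}, and the blow-up of colliding subsystems by Duignan and Quaschner \cite{DQ}. Our proof uses no result from any of them. It is shorter for four reasons.
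\begin{itemize}
\item One convexity lemma gives von Zeipel's theorem for subsystems. It also confines each unbounded subsystem to a tube around a line, before anything else is known about its motion.
\item The fast parts of a near-collision are controlled by one differential inequality. Consequently one list of conditions holds at all late times, where \cite{Q26} has five, one for each phase of the motion.
\item Poincaré surfaces are replaced by the theorems of Liouville and Tonelli.
\item For collisions it is then enough to bound a time average of the kinetic energy, which the Lagrange--Jacobi identity does directly.
\end{itemize}
We keep several ideas of \cite{Q26}, which that paper partly traces to \cite{Q23,Q25}. They are the product structure over the subsystems, the use of (c) to bound the force integrated over a passage, the logarithmic bound for the energy, and a threshold for distance times speed in near-collisions. Our volume estimate is modeled on the one in \cite{Q26}. The picture of a messenger traveling between two outer bodies, with bounded angular momenta, comes from \cite{Saari77,Knauf}. Other sources are named where they are used.

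Section~\ref{sec:prelim} collects the tools that apply to every subsystem. Section~\ref{sec:coll} treats the colliding subsystems and Section~\ref{sec:unb} the unbounded ones. Section~\ref{sec:vol} contains the remaining volume estimate and the proof of Theorem~\ref{thm:main}.

\paragraph{Notation}
We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\sim g$ if $f\lesssim g\lesssim f$. Along a fixed singular orbit we put $T=T^+(\xi)$. Constants may then depend on the orbit, but not on the time. Unless a time interval is specified, estimates are asserted for \emph{late} times, that is, for $t$ close enough to $T$, and $o(1)$ refers to $t\uparrow T$. The statement $\int^Tg\diff t=\infty$ means that the integral over $[t_0,T)$ diverges for every $t_0<T$. In volume estimates, constants depend only on $n,d,\alpha$, the masses and a parameter $M$. Finally, $\hat x=x/|x|$.

\section{Preliminaries}\label{sec:prelim}

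\subsection{The final cluster decomposition and internal coordinates}

\begin{definition}[Final cluster decomposition]\label{def:final}
Given a singular orbit, join $i$ and $j$ by an edge if $\liminf_{t\uparrow T}|q_i-q_j|=0$. The connected components of this graph are the \textbf{subsystems}. They form the \textbf{final cluster decomposition}.
\end{definition}

This is the formulation of \cite{DQ}. In \cite{Q26} the decomposition is defined by Graf partitions whose parameter tends to zero. The two definitions agree: for a fixed parameter, different Graf clusters are at least a fixed distance apart, and the diameters of Graf clusters tend to zero uniformly with the parameter.

Different subsystems keep a distance of at least some $\delta>0$ on $[0,T)$. Let $C$ be a subsystem. For $i\in C$ let
\[
G_i=\sum_{j\notin C}\alpha m_j\frac{q_j-q_i}{|q_j-q_i|^{2+\alpha}}
\]
be the \textbf{external acceleration}. On $[0,T)$ we have
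\begin{equation}\label{eq:G}
|G_i|\lesssim1,\qquad |G_i-G_j|\lesssim|q_i-q_j|\qquad(i,j\in C).
\end{equation}
The second bound follows from the mean value theorem if $|q_i-q_j|\le\delta/2$, and from the first bound otherwise. In particular, the center of mass $q_C$ and its velocity $\dot q_C$ are bounded.

Put $Q_i=q_i-q_C$, $Q=(Q_i)_{i\in C}$ and $|Q|^2=\sum_{i\in C} m_i|Q_i|^2$. The internal \textbf{moment of inertia}, \textbf{kinetic energy}, \textbf{energy} and \textbf{angular momentum} are
\[
J=\tfrac12|Q|^2,\quad K=\tfrac12|\dot Q|^2,\quad h=K-\sum_{i<j}\frac{m_im_j}{|Q_i-Q_j|^{\alpha}},\quad L=\sum_i m_iQ_i\wedge\dot Q_i,
\]
where all indices run over $C$. Differentiating, and using $\sum_i m_iQ_i=0$, we obtain
\begin{gather}
\dot h=\sum_i m_i\dot Q_i\cdot G_i,\qquad \dot L=\sum_i m_iQ_i\wedge G_i,\label{eq:hL}\\
\ddot J=(2-\alpha)K+\alpha h+\sum_i m_iQ_i\cdot G_i.\label{eq:LJ}
\end{gather}
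Also $\dot J^2\le4JK$, by Cauchy--Schwarz. We call $C$ \textbf{bounded} or \textbf{unbounded} according to whether $J$ is.

\subsection{A criterion for improbability}

The following is a standard use of volume preservation, in the spirit of Aizenman \cite{Aizenman}.

\begin{lemma}[Integrable functions along orbits]\label{lem:liouville}
If $g:P\to[0,\infty]$ is Borel and integrable, then $\int_0^{T^+(\xi)}g(\Phi_t\xi)\diff t<\infty$ for almost every $\xi\in\Sing$.
\end{lemma}

\begin{proof}
The map $\Phi_t$ is injective and volume preserving on the open set $\{T^+>t\}$. For each $N\in\N$, Tonelli's theorem therefore gives
\[
\int_P\int_0^{\min\{N,T^+(\xi)\}}g(\Phi_t\xi)\diff t\diff\xi\le N\int_Pg<\infty.\qedhere
\]
\end{proof}

Energy bounds will enter the volume estimates as follows. If $\nu\ge2$ and $I$ is an interval, then polar coordinates give
\begin{equation}\label{eq:shell}
\vol\{\eta\in\R^\nu\mid |\eta|\le\rho,\ |\eta|^2\in I\}\lesssim|I|\,\rho^{\nu-2}.
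\end{equation}

\subsection{A convexity lemma}

The next proof is a one-dimensional variant of the maximum constructions of Graf \cite{Graf} and Yafaev \cite{Yafaev}. We write $m_A=\sum_{i\in A}m_i$.

\begin{lemma}[Approximate convexity]\label{lem:convex}
Let $C$ be a subsystem and $\epsilon>0$. There is a constant $\kappa>0$ such that, for every unit vector $e\in\R^d$ and every $c\in\R$, the function
\[
f_{e,c}(t)=\sum_{i\in C}m_i\max\{e\cdot q_i(t)-c,\,0\}
\]
differs by at most $\epsilon m_C^2$ from a function $\phi$ for which $\phi(t)+\kappa t^2$ is convex on $[0,T)$.
\end{lemma}

\begin{proof}
Put
\[
\phi=\max_{A\subseteq C}\phi_A,\qquad \phi_A=\sum_{i\in A}m_i(e\cdot q_i-c)+\epsilon m_A^2 .
\]
Then $0\le\phi-f_{e,c}\le\epsilon m_C^2$. Suppose that $A$ attains the maximum at time $t$, and let $i\in A$ and $j\in C\setminus A$. Comparing $A$ with $A\setminus\{i\}$ and with $A\cup\{j\}$ gives
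\[
e\cdot q_i-c+\epsilon(2m_A-m_i)\ \ge\ 0\ \ge\ e\cdot q_j-c+\epsilon(2m_A+m_j).
\]
Hence $|q_i-q_j|\ge\epsilon(m_i+m_j)$. The forces within $A$ cancel in $\ddot\phi_A$, so $\ddot\phi_A(t)>-2\kappa$ with $\kappa$ independent of $t,e,c$.

Thus at each time the continuous function $\phi+\kappa t^2$ is touched from below by a smooth function with positive second derivative. Its difference with an affine function therefore has no interior local maximum, so it lies below its chords.
\end{proof}

\subsection{The theorems of von Zeipel and Painlevé for subsystems}

Results of the following kind go back to Sperling \cite{Sperling}. For subsystems, see \cite[Section~3]{DQ}, where \eqref{eq:LJ} is integrated in a similar way.

\begin{proposition}[Bounded and unbounded subsystems]\label{prop:classical}
Let $C$ be a subsystem.
\begin{enumerate}[(i)]
\item If $C$ is bounded, then $J\to0$ and $h$ is bounded.
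\item If $C$ is unbounded, then $J\to\infty$, and at late times
\[
\dot J>0,\qquad |Q|\lesssim|\dot Q|,\qquad \min_{i\neq j}|Q_i-Q_j|\lesssim|\dot Q|^{-2/\alpha}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W(t)=1+\int_0^tK$. By \eqref{eq:G}, \eqref{eq:hL} and Cauchy--Schwarz, $|h|+|Q|\lesssim\sqrt W$. Since $W$ is nondecreasing, integrating \eqref{eq:LJ} gives
\begin{equation}\label{eq:Jdot}
\dot J=(2-\alpha)W+O(\sqrt W).
\end{equation}

(i) A bounded convex function on $[0,T)$ has a limit at $T$. Since $\epsilon$ is arbitrary in Lemma~\ref{lem:convex}, every $f_{e,c}$ has a limit. If $(q_i^*)_{i\in C}$ is any limit point of the configuration, then $c\mapsto\lim_{t\uparrow T}f_{e,c}(t)$ is piecewise linear, with corners exactly at the numbers $e\cdot q_i^*$. So the bounded continuous function $e\cdot q_i(t)$ has only finitely many limit points, and hence converges. By Definition~\ref{def:final} all particles of $C$ have the same limit, so $J\to0$. As $J\ge0$, this excludes $\dot J\to\infty$. By \eqref{eq:Jdot}, $W$ is bounded, and so is $h$.

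(ii) Here $W\to\infty$, so $\dot J\sim W$ and $J$ increases to infinity. From $W^2\lesssim\dot J^2\le4JK\lesssim WK$ we get $W\lesssim K$. Thus $K\to\infty$ and $|h|+|Q|\lesssim\sqrt K$. The potential term $K-h$ is therefore comparable to $K$, which gives the last estimate.
\end{proof}

\section{The colliding subsystems}\label{sec:coll}

From now on $\C$ is fixed, and every orbit considered is singular and satisfies (a)--(c). We treat the bounded subsystems $\B=\{B_1,\dots,B_l\}$ together. In this section $Q\in\R^\nu$ comprises all their internal coordinates, and $J,K,h$ are summed over $\B$.

\begin{proposition}[Integrable functions for collisions]\label{prop:coll}
Suppose that some $B_j$ has at least two particles. There are integrable Borel functions $g_M^\B\ge0$ of $(Q,\dot Q)$, $M\in\N$, such that along each orbit $\int^Tg_M^\B\diff t=\infty$ for all sufficiently large $M$.
\end{proposition}

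\begin{proof}
We have $\nu\ge d\ge2$. By Proposition~\ref{prop:classical}(i), $0<J\to0$ and $h$ is bounded, so $K\to\infty$. Put $\beta=(2-\alpha)/8$. At late times \eqref{eq:LJ} gives
\[
\ddot J\ge4\beta K\ge\beta\dot J^2/J,
\]
which says that $J^{1-\beta}$ is convex. Since this function is positive and tends to zero, it is decreasing and has bounded derivative. With $\gamma=\beta/(1-\beta)$ we obtain, for small $s>0$,
\[
J(T-s)\lesssim s^{1+\gamma},\qquad \int_{T-s}^TK\diff t\lesssim-\dot J(T-s)\lesssim J(T-s)^\beta\lesssim s^\gamma .
\]
Let $M$ be large. By Markov's inequality, for every small $s$ the orbit spends at least half of the interval $[T-s,T)$ in the set
\[
E_{M,s}=\{J\le Ms^{1+\gamma},\ K\le Ms^{\gamma-1},\ |h|\le M\}.
\]
Applying \eqref{eq:shell} to $\dot Q$ for fixed $Q$, we find
\[
\vol E_{M,s}\lesssim s^{(1+\gamma)\nu/2}\,s^{(\gamma-1)(\nu-2)/2}=s^{1+\gamma(\nu-1)}.
\]
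Hence $g_M^\B=\sum_{r\ge1}2^r\,\ind_{E_{M,2^{-r}}}$ is integrable. Along the orbit, each term with large $r$ contributes at least $1/2$ to the integral over $[T-2^{-r},T)$.
\end{proof}

\section{The unbounded subsystems}\label{sec:unb}

Fix an orbit and one of its unbounded subsystems $U$. Now $Q,J,K,h,L$ refer to $U$. Put $R=|Q|$. This is comparable to the diameter of $U$, and it increases to infinity.

\subsection{The asymptotic direction and the external forces}

The first lemma does not use (c).

\begin{lemma}[Confinement to a tube]\label{lem:tube}
There are times $s_r\uparrow T$ along which the second smallest of the six distances in $U$ tends to zero. Moreover, there is a unit vector $e$ such that $\dist(q_i(t),\R e)$ is bounded on $[0,T)$ for all $i\in U$.
\end{lemma}

\begin{proof}
The smallest distance tends to zero by Proposition~\ref{prop:classical}(ii). Suppose that the second smallest stayed away from zero. By continuity the closest pair would eventually be fixed, and it would be the only edge of $U$ in Definition~\ref{def:final}. This contradicts connectedness, so the times $s_r$ exist.

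At time $s_r$ the four particles form two groups of bounded diameter. They thus lie within a bounded distance of a line through $q_U$, and hence of the parallel line $\R e_r$, where $|e_r|=1$. For unit vectors $e'\perp e_r$, the values $f_{e',0}(0)$ and $f_{e',0}(s_r)$ are therefore bounded uniformly in $r$ and $e'$. By Lemma~\ref{lem:convex} with $\epsilon=1$, the function $f_{e',0}$ is uniformly bounded on all of $[0,s_r]$. So $\dist(q_i,\R e_r)$ is bounded on $[0,s_r]$, uniformly in $r$. Take for $e$ a limit point of $(e_r)$.
\end{proof}

\begin{remark}[Asymptotic direction]\label{rem:AD}
The line $\R e$ is unique because $U$ is unbounded. In \cite{Q26}, $\AD_U$ is the limit of the unit vectors pointing from $q_U$ to an outer subcluster of $U$, along times at which the distance between the two is unbounded. Lemma~\ref{lem:tube} forces $\AD_U=\pm e$. Thus (c) says precisely that the lines of $U_1,\dots,U_k$ are distinct. \hfill$\diamond$
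\end{remark}

\begin{lemma}[Decay of the external forces]\label{lem:force}
Let $F=\max_{i\in U}(1+|Q_i|)^{-1-\alpha}$. Then $|G_i|\lesssim F$ for all $i\in U$, and $L$ is bounded.
\end{lemma}

\begin{proof}
Let $i\in U$ and $j\notin U$. Either $q_j$ is bounded or, by (c), it stays within a bounded distance of a line not parallel to $e$. In both cases $|q_i|\lesssim1+|q_i-q_j|$. Since $|q_i-q_j|\ge\delta$ and $q_U$ is bounded, $1+|Q_i|\lesssim|q_i-q_j|$. Thus $|G_i|\lesssim(1+|Q_i|)^{-1-\alpha}$, and $\dot L$ is bounded by \eqref{eq:hL}.
\end{proof}

\subsection{Passages and integrated forces}

At each late time choose a closest pair in $U$, with difference vector $z$. By Proposition~\ref{prop:classical}(ii) and $\alpha<2$,
\begin{equation}\label{eq:z}
|z|\to0,\qquad |z|\,|\dot Q|\to0 .
\end{equation}
Regard this pair as one \textbf{body}, located at its center of mass. The other two particles are also bodies. Order the three bodies by their coordinates along $e$, and call the two differences of consecutive coordinates the \textbf{gaps}. By Lemma~\ref{lem:tube}, the sum of the gaps is $\sim R$.

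Let $y$ be the difference vector of the two bodies that bound the smaller gap. Let $x$ be the vector from their center of mass to the third body. Ties may be broken in any way, and the signs of $x,y,z$ are immaterial. Time derivatives are always taken with the particle labels held fixed. The vectors $x,y,z$ are Jacobi coordinates: with the corresponding reduced masses,
\begin{equation}\label{eq:jacobi}
|Q|^2=\mu_x|x|^2+\mu_y|y|^2+\mu_z|z|^2,\qquad
L=\mu_x\,x\wedge\dot x+\mu_y\,y\wedge\dot y+\mu_z\,z\wedge\dot z .
\end{equation}
The third body is at distance $\gtrsim R$ from the other two. A particle at one end of $y$ and a particle at the other end are at distance at least $\max\{|z|,|y|-|z|\}\ge|y|/2$. As $R^{-1-\alpha}\lesssim F\le1$, it follows that
\begin{equation}\label{eq:acc}
|y|\lesssim|x|\sim R,\qquad|\ddot x|\lesssim F,\qquad|\ddot y|\lesssim1+|y|^{-1-\alpha}.
\end{equation}
If the closest pair is not unique, then $|y|\le2|z|$. So by \eqref{eq:z},
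\begin{equation}\label{eq:fixed}
\text{the three bodies do not change near a time at which $|y|\ge1$ or $|y||\dot y|\ge1$.}
\end{equation}

\begin{definition}[Passage]
A \textbf{passage} is an interval $[a,b]$ of late times such that both gaps exceed $1$ on $(a,b)$, one gap equals $1$ at $a$, and the other gap equals $1$ at $b$.
\end{definition}

Every late time at which both gaps exceed $2$ lies in a passage. Indeed, let $(a,b)$ be the maximal interval around it on which both gaps exceed $1$. This interval contains no $s_r$ with $r$ large, so $b<T$ and $b-a=o(1)$. On $[a,b]$ the bodies and their order are fixed, and their accelerations are bounded. A gap therefore cannot go from $1$ to $2$ and back to $1$ within $[a,b]$.

Outside the passages we thus have $|y|\lesssim1$. There the particles form two groups of bounded diameter, joined by $x$. By continuity these groups do not change before the next passage. There always is a next passage, since $U$ is connected in the sense of Definition~\ref{def:final}. Passages cannot accumulate before $T$, since a gap changes by more than $1$ in each of them. So they form a sequence $[a_j,b_j]$ with $a_j\uparrow T$. We call $[b_j,a_{j+1}]$ the $j$th \textbf{encounter}.

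For the $j$th passage, choose the sign of $e$ and number the bodies in increasing order along $e$ so that the gap between bodies $1$ and $2$ equals $1$ at $a_j$. Let $X_1,X_2,X_3$ be their positions relative to $q_U$, and $\mu_1,\mu_2,\mu_3$ their masses. Put
\[
u=X_2-X_1,\quad w=X_3-X_2,\quad\tau_j=b_j-a_j,\quad v_j=\frac{e\cdot u(b_j)}{\tau_j},\quad v_j'=\frac{e\cdot w(a_j)}{\tau_j}.
\]
Note that $\tau_jv_j\sim R(b_j)$ and $\tau_jv_j'\sim R(a_j)$ tend to infinity. Depending on which gap is smaller,
\begin{equation}\label{eq:xy}
(x,y)=(w+c_1u,\,u)\quad\text{or}\quad(x,y)=(u+c_3w,\,w),\qquad\text{where } c_i=\frac{\mu_i}{\mu_i+\mu_2}<1 .
\end{equation}

\begin{lemma}[Estimates for one passage]\label{lem:passage}
There is a constant $\theta\in(0,1)$ such that the following holds for all large $j$.
\begin{enumerate}[(i)]
\item On $[a_j,b_j]$ we have $\dot u=v_j(e+o(1))$ and $\dot w=-v_j'(e+o(1))$. Moreover $v_j'\le\theta v_j$.
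\item On $[a_j,a_{j+1}]$ we have $R+|\dot x|\lesssim v_j$, and $\int_{a_j}^{a_{j+1}}F\diff t\lesssim1/v_j$.
\item $j\lesssim\log R(a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:tube}, the increments of $u$ and $w$ over the passage are $\tau_jv_je+O(1)$ and $-\tau_jv'_je+O(1)$. Their accelerations are bounded, which gives the two formulas. At time $a_j$ we have $x=w+c_1u=\tau_jv_j'e+O(1)$ and $y=u=O(1)$. So \eqref{eq:z} and \eqref{eq:jacobi} give
\[
0<\dot J(a_j)=\mu_x\tau_jv_j'\,\bigl(c_1v_j-v_j'+o(v_j+v_j')\bigr).
\]
It suffices to take $\theta<1$ larger than the finitely many possible values of $c_1$.

(ii) In the passage, $R+|\dot x|\lesssim v_j$ by (i). The outer bodies are at distance $\gtrsim R$ from the center of mass, so $F\lesssim(1+|e\cdot X_2|)^{-1-\alpha}$. Since $X_2=(\mu_1u-\mu_3w)/m_U$, part (i) gives $e\cdot\dot X_2\sim v_j$.

In the encounter, $x$ starts as $u+c_3w$ and has bounded acceleration. By (i), $e\cdot\dot x\sim|\dot x|\sim v_j$ throughout, and hence $R\sim|x|\lesssim v_j$. Both groups are at distance $\gtrsim R$ from the center of mass, so $F\lesssim(1+|e\cdot x|)^{-1-\alpha}$.

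Now substitute $s=e\cdot X_2$ in the passage and $s=e\cdot x$ in the encounter. This gives $\int_{a_j}^{a_{j+1}}F\diff t\lesssim v_j^{-1}\int_\R(1+|s|)^{-1-\alpha}\diff s$.

(iii) The larger gap equals $\tau_jv_j'$ at $a_j$ and $\tau_jv_j\ge\theta^{-1}\tau_jv_j'$ at $b_j$. In the encounter it equals $e\cdot x+O(1)$, and $e\cdot x$ increases. So its values at the times $a_j$ grow at least geometrically.
\end{proof}

\subsection{Bounds that hold at all late times}

We put
\[
S=|y|\,|\dot y|,\qquad\sigma=y\cdot\dot y,\qquad\text{so that}\qquad S^2=\sigma^2+|y\wedge\dot y|^2 .
\]
The next lemma says that the messenger cannot turn around while $S$ is large.

\begin{lemma}[Encounters are close]\label{lem:close}
There is a constant $\Lambda\ge1$ such that at late times
\begin{equation}\label{eq:virial}
S\ge\Lambda\quad\Longrightarrow\quad\dot\sigma\ge\tfrac12|\dot y|^2,
\end{equation}
and every late encounter contains a time at which $S<\Lambda$.
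\end{lemma}

\begin{proof}
We have $\dot\sigma=|\dot y|^2+y\cdot\ddot y$. In the passages $|\ddot y|\lesssim1$, while Lemma~\ref{lem:passage}(i) gives $|y|\lesssim|\dot y|$ and $|\dot y|\to\infty$. So \eqref{eq:virial} holds there. In the encounters $|y|\lesssim1$, so \eqref{eq:acc} gives $|\ddot y|\le C_0|y|^{-3}$ for a constant $C_0$. Then $|y\cdot\ddot y|\le C_0|\dot y|^2/S^2$, and \eqref{eq:virial} holds if $\Lambda^2\ge2C_0$.

Suppose that $S\ge\Lambda$ on all of $[b_j,a_{j+1}]$. By \eqref{eq:fixed} the bodies remain those of the $j$th passage, with $y=w$. By \eqref{eq:virial},
\[
\int_{b_j}^{a_{j+1}}\frac{|\ddot y|}{|\dot y|}\diff t
\le C_0\int_{b_j}^{a_{j+1}}\frac{|\dot y|^2}{S^3}\diff t
\le2C_0\int_\R\frac{\diff\sigma}{\max\{\Lambda,|\sigma|\}^3}=\frac{6C_0}{\Lambda^2}.
\]
By Gronwall's inequality, $\dot y$ changes during the encounter by at most $(\exp(6C_0/\Lambda^2)-1)|\dot y(b_j)|$. For a large fixed $\Lambda$, this is less than $(1-\theta)v_j/2$. The velocity $\dot x$ changes by $o(1)$.

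Now $X_2-X_1=x-c_3y$ and $X_3-X_1=x+(1-c_3)y$. At time $b_j$ the $e$-components of both vectors increase at rate at least $(1-\theta-o(1))v_j$. So both are still increasing at $a_{j+1}$. But one of them is the larger gap at $a_{j+1}$, and this gap is decreasing by Lemma~\ref{lem:passage}(i) for the next passage. This is a contradiction.
\end{proof}

\begin{proposition}[Angular momenta, alignment and energy]\label{prop:bounds}
At all late times
\[
|x\wedge\dot x|+|y\wedge\dot y|\lesssim1,\qquad|\hat x\wedge y|\,|\dot y|\lesssim1,\qquad|h|\lesssim\log R .
\]
\end{proposition}

\begin{proof}
Let $t_j$ be the time in the $j$th passage at which the gaps are equal. It is unique by Lemma~\ref{lem:passage}(i). On $[t_j,t_{j+1}]$ the vector $x$ always joins the same two groups, provided we break the ties at the endpoints accordingly.

\emph{Angular momenta.} By \eqref{eq:acc} and Lemma~\ref{lem:passage}(ii), the variation of $x\wedge\dot x$ on $[t_j,t_{j+1}]$ is $\lesssim\int_{a_j}^{a_{j+2}}RF\diff t\lesssim1$. Since $L$ and $z\wedge\dot z$ are bounded, \eqref{eq:jacobi} shows that the values of $\mu_y\,y\wedge\dot y$ on this interval differ by $O(1)$. By Lemma~\ref{lem:close}, $|y\wedge\dot y|<\Lambda$ somewhere in the interval. So $y\wedge\dot y$ is bounded uniformly in $j$, and by \eqref{eq:jacobi} so is $x\wedge\dot x$. In particular,
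\begin{equation}\label{eq:S}
|\sigma|\le S\le|\sigma|+O(1).
\end{equation}

\emph{Alignment at the times $t_j$.} At $t_j$ the bounds just proved hold for both choices in \eqref{eq:xy}. So $u\wedge\dot u$ and $w\wedge\dot w$ are bounded, and expanding $x\wedge\dot x$ shows that $u\wedge\dot w+w\wedge\dot u$ is bounded too. Since $|u|\sim|w|\sim R$, splitting the velocities into radial and orthogonal parts gives
\[
\dot u=\lambda u+O(1/R),\qquad\dot w=-\lambda'w+O(1/R).
\]
Here $\lambda\sim v_j/R$ and $\lambda'>0$, by Lemma~\ref{lem:passage}(i). Consequently
\[
u\wedge\dot w+w\wedge\dot u=-(\lambda+\lambda')\,u\wedge w+O(1),
\]
and $|x\wedge y|=|u\wedge w|\lesssim R/v_j$ for both choices. As $|\dot y|\lesssim v_j$, the second estimate holds at $t_j$.

\emph{Alignment at other times.} With $\omega=|\hat x\wedge\hat y|$, we must show that $\omega S\lesssim1$ at each $t\in[t_j,t_{j+1}]$. If $|\sigma(t)|<\Lambda$, this follows from \eqref{eq:S}. Suppose that $\sigma(t)\ge\Lambda$. By \eqref{eq:fixed} and \eqref{eq:virial}, the bodies stay the same and $\sigma$ increases on all of $[t,t_{j+1}]$. On that interval
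\[
\Bigl|\frac{\mathrm d}{\mathrm dt}(\hat x\wedge\hat y)\Bigr|
\le\frac{|x\wedge\dot x|}{|x|^2}+\frac{|y\wedge\dot y|}{|y|^2}
\lesssim\frac1{|y|^2}\le\frac{|\dot y|^2}{\sigma^2}\le\frac{2\dot\sigma}{\sigma^2}.
\]
We already know that $\omega(t_{j+1})\lesssim1/S(t_{j+1})\le1/\sigma(t)$. Integration gives $\omega(t)\lesssim1/\sigma(t)\lesssim1/S(t)$. If $\sigma(t)\le-\Lambda$, the same argument applies backward in time on $[t_j,t]$.

\emph{Energy.} Form $G_x,G_y,G_z$ from the $G_i$ in the same way as $x,y,z$ are formed from the $q_i$. Then \eqref{eq:hL} becomes
\[
\dot h=\mu_x\,\dot x\cdot G_x+\mu_y\,\dot y\cdot G_y+\mu_z\,\dot z\cdot G_z .
\]
By Lemma~\ref{lem:force}, $|G_x|+|G_y|\lesssim F$. By \eqref{eq:G}, $|G_y|\lesssim|y|+|z|$ and $|G_z|\lesssim|z|$. Using \eqref{eq:z}, \eqref{eq:S} and Lemma~\ref{lem:passage}, we obtain
\[
|\dot h|\lesssim1+v_jF\quad\text{on }[a_j,b_j],\qquad
|\dot h|\lesssim1+v_jF+|\sigma|\quad\text{on }[b_j,a_{j+1}].
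\]
By the preceding step, the part of the encounter where $|\sigma|\ge\Lambda$ consists of at most two intervals. On each of them $\sigma$ has one sign and is the derivative of $|y|^2/2\lesssim1$. So $\int_{b_j}^{a_{j+1}}|\sigma|\diff t\lesssim1$. With Lemma~\ref{lem:passage}(ii) this gives $\int_{a_j}^{a_{j+1}}|\dot h|\diff t\lesssim1$. Summing and using Lemma~\ref{lem:passage}(iii), we get $|h|\lesssim j\lesssim\log R$ on $[a_j,a_{j+1}]$.
\end{proof}

\section{The volume estimate and the proof of the theorem}\label{sec:vol}

\begin{definition}[The set for an unbounded subsystem]
For $U\in\{U_1,\dots,U_k\}$ and $M\in\N$, let $E_M^U$ be the set of internal states $(Q,\dot Q)$ of $U$ such that, in at least one of the finitely many systems of Jacobi coordinates $(x,y,z)$,
\begin{gather*}
|\dot Q|\ge2,\quad|x|\ge1,\quad|Q|\le M|\dot Q|,\quad|z|\le M|\dot Q|^{-2/\alpha},\quad|h|\le M\log|\dot Q|,\\
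|x\wedge\dot x|+|y\wedge\dot y|+|\hat x\wedge y|\,|\dot y|\le M .
\end{gather*}
Let $g_M^U=|\dot Q|/|Q|$ on $E_M^U$, and $g_M^U=0$ elsewhere.
\end{definition}

\begin{proposition}[Integrable functions for unbounded subsystems]\label{prop:unb}
Each $g_M^U$ is integrable. Along each orbit, for all sufficiently large $M$, we have $g_M^U\ge1/M$ at late times and $\int^Tg_M^U\diff t=\infty$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:classical}(ii) and~\ref{prop:bounds}, the orbit lies in $E_M^U$ at all late times if $M$ is large. Then $g_M^U\ge1/M$. Also $g_M^U\ge\dot R/R$, whose integral diverges since $R\to\infty$.

For integrability, fix the Jacobi coordinates and a number $\epsilon\in(0,1)$ with $2\epsilon<d(2/\alpha-1)$. Consider the part of the set where $\rho\le|\dot Q|\le2\rho$, for some $\rho\ge2$. There $|x|,|y|\lesssim\rho$ and $g_M^U\lesssim\rho/|x|$. We integrate in three steps.
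\begin{itemize}
\item When all other variables are fixed, the energy condition confines $|\dot z|^2$ to an interval of length $\lesssim\log\rho$. By \eqref{eq:shell}, integration over $\dot z$ and then $z$ contributes $\lesssim\rho^{d-2}\log\rho\cdot\rho^{-2d/\alpha}$.
\item Fix $x$ and $y$, and let $\omega=|\hat x\wedge\hat y|$. Then $\dot y$ lies in a cylinder around $\R y$ of radius $M/|y|$ and of length $\lesssim\min\{\rho,(\omega|y|)^{-1}\}\le\rho^\epsilon(\omega|y|)^{\epsilon-1}$. In polar coordinates for $y$, integration over $\dot y$ and $y$ contributes
\[
\lesssim\rho^\epsilon\int_0^{O(\rho)}s^{\epsilon-1}\diff s\int_{\mathbb S^{d-1}}\omega^{\epsilon-1}\diff\hat y\lesssim\rho^{2\epsilon}.
\]
The integral over the sphere is finite because $d\ge2$.
\item For fixed $x$, the velocity $\dot x$ lies in a cylinder of radius $M/|x|$ and length $\lesssim\rho$. With the weight $\rho/|x|$, integration over $\dot x$ and $x$ contributes $\lesssim\rho^2\int_1^{O(\rho)}s^{-1}\diff s\lesssim\rho^2\log\rho$.
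\end{itemize}
The product of the three bounds is $\rho^{2\epsilon-d(2/\alpha-1)}(\log\rho)^2$. This is summable over $\rho=2,4,8,\dots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no $B_j$ has two or more particles, put $g_M^\B=1$; there are then no internal coordinates for $\B$. For $M\in\N$ define
\[
g_M=g_M^\B\,\prod_{i=1}^kg_M^{U_i}\,\prod_{C\in\C}\ind_{\{|q_C|+|\dot q_C|\le M\}} .
\]
The centers of mass, the internal coordinates and their velocities form a linear coordinate system on $P$. The factors of $g_M$ are integrable functions of disjoint groups of these coordinates, and every coordinate belongs to a group. So $g_M$ is integrable.

Let $\xi\in\Sing$ satisfy (a)--(c). Some subsystem has at least two particles, since otherwise all accelerations would be bounded and the orbit would converge to a point of $P$ and extend beyond $T$. Let $M$ be large. At late times the indicator functions equal $1$, and each $g_M^{U_i}$ is at least $1/M$. If some $B_j$ has at least two particles, then $\int^Tg_M\diff t=\infty$ by Proposition~\ref{prop:coll}. Otherwise $k\ge1$, and the same follows from Proposition~\ref{prop:unb} for $U_1$.

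Hence $\xi$ lies in the exceptional null set of Lemma~\ref{lem:liouville} for one of the countably many functions $g_M$.
\end{proof}

\end{document}
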